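\documentclass[11pt,a4paper]{amsart}
\allowdisplaybreaks
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\bR{\mathbb R}
\def\bC{\mathbb C}
\def\bZ{\mathbb Z}
\def\bT{\mathbb T}
\def\bE{\mathbb E}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cM{\mathcal M}
\def\cN{\mathcal N}
\def\cR{\mathcal R}
\def\cS{\mathcal S}
\def\cT{\mathcal T}
\def\eps{\varepsilon}
\def\one{\mathbf 1}
\def\re{\operatorname{Re}}

\title[When restriction implies maximal restriction]{When restriction implies maximal restriction:\\ Lebesgue points of Fourier transforms\\ relative to arbitrary measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $\mu$ be a positive Radon measure on $\bR^n$ which satisfies a Fourier restriction inequality
\begin{equation}\label{restr}
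\|\widehat f\|_{L^q(\mu)}\le A\|f\|_{L^p(\bR^n)}\ ,\qquad f\in\cS(\bR^n)\ ,
\end{equation}
where $\widehat f(x)=\int f(\xi)e^{-ix\cdot\xi}\,d\xi$. Classical examples are affine arclength on a convex plane curve \cite{Sj} or on the moment curve \cite{D}, and surface measure on a sphere \cite{T}. The inequality defines a bounded operator $\cR:L^p(\bR^n)\to L^q(\mu)$. M\"uller, Ricci and Wright \cite{MRW} asked whether $\cR f$ can be recovered pointwise from $\widehat f$. For affine arclength on a $C^2$ plane curve they proved that the averages $\widehat f*\chi_\eps$ tend to $\cR f$ almost everywhere if $p<\frac43$. Here $\chi\in\cS$, $\int\chi=1$ and $\chi_\eps=\eps^{-n}\chi(\cdot/\eps)$. They also proved that almost every point of the curve is a Lebesgue point of $\widehat f$ if $p<\frac87$.

Ramos \cite{R1} obtained Lebesgue points for $p<\frac43$ on the circle and, improving on Vitturi \cite{V}, for $p\le\frac43$ on spheres of higher dimension. Fraccaroli \cite{Fr} treated all convex plane curves, and Jesurum \cite{J} the moment curve. For general $\mu$, Kova\v c \cite{K} showed that \eqref{restr} implies almost everywhere convergence of $\widehat f*\chi_\eps$ as soon as $q>p$. Bulj and Kova\v c \cite{BK} extended this to multi-parameter dilations. These two general theorems give Lebesgue points only for $f\in L^{2p/(p+1)}$, an exponent which is below $\frac43$. Whether one can reach $L^p$ when $q>p$ is posed as a problem in \cite{BK}.

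We solve this problem, and we also determine what happens without the hypothesis $q>p$. The answer depends on whether $p'$ is an even integer.

We leave aside $p=1$, where $\widehat f$ is continuous, and $p=2$, where \eqref{restr} forces $\mu$ to be absolutely continuous. All rectangles have sides parallel to the axes. The notation $R\to x$ means that $R$ is a rectangle centered at $x$ whose diameter tends to $0$, with no condition on its eccentricity.

\begin{theorem}\label{main}
Let $n\ge1$, $1<p<2$ and $1\le q<\infty$.
\begin{enumerate}
\item[\rm(i)] Suppose that $q>p$, or that $p'$ is an even integer. If $\mu$ satisfies \eqref{restr}, $f\in L^p(\bR^n)$ and $1\le r<p'$, then
\begin{equation}\label{leb}
\lim_{R\to x}\frac1{|R|}\int_R\big|\widehat f(y)-\cR f(x)\big|^r\,dy=0\qquad\text{for $\mu$-a.e. }x\ .
\end{equation}
\item[\rm(ii)] Suppose that $q\le p$ and that $p'$ is not an even integer. Then there are a compactly supported probability measure $\mu$ satisfying \eqref{restr} and a function $f\in L^p(\bR^n)$ such that, for $\mu$-a.e. $x$,
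$$
\limsup_{\eps\to0}\big|\widehat f*\chi_\eps(x)\big|=\infty
$$
for every $\chi\in\cS(\bR^n)$ with $\int\chi=1$. In particular, the Lebesgue points of $\widehat f$ form a $\mu$-null set.
\end{enumerate}
\end{theorem}

Since $\widehat f$ need not be locally in $L^r$ for $r>p'$, the only other value of $r$ to consider is $p'$. There, rectangles and balls behave differently.

\begin{theorem}\label{endpoint}
Let $1<p<2$.
\begin{enumerate}
\item[\rm(i)] If $n\ge2$ and $\mu$ is any positive Radon measure, there is $f\in L^p(\bR^n)$ such that $\limsup_{R\to x}|R|^{-1}\int_R|\widehat f|^{p'}=\infty$ for $\mu$-a.e. $x$.
\item[\rm(ii)] Suppose that $\mu$ satisfies \eqref{restr} for some pair $(p_0,q_0)$ with $p<p_0<2$ and $1\le q_0<\infty$, and let $f\in L^p(\bR^n)$. Then \eqref{leb} holds for $1\le r<p'$. It also holds for $r=p'$ if rectangles are replaced by balls.
\end{enumerate}
\end{theorem}

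On $S^{n-1}$ we thus obtain Lebesgue points in the whole Stein--Tomas range $p\le\frac{2(n+1)}{n+3}$, and in the interior of any larger range where a restriction inequality holds. For instance, the estimate for $S^2$ announced in \cite{O} would give all $p<\frac32$. We do not decide whether $r=p'$ is admissible for balls when no inequality beyond $p$ is available.

Theorem \ref{main}(i) comes from a maximal restriction inequality for the strong maximal function of $|\widehat f|^r$, Theorem \ref{strong}. On the circle, such inequalities were known in the full range of $p$ for $r\le2$. Ramos \cite[Question 1]{R2} asked about $2<r\le4$, and the answer is positive because $p'>4$ there. On the moment curve, Theorem \ref{strong} fills the gap, except for $r=p'$, between the range of $r$ obtained in \cite{J} and the necessary condition $r\le p'$.

For $q>p$ we use, like \cite{K}, the variational form \cite{OSTTW} of the Christ--Kiselev lemma \cite{CK}. Our observation is that, by the Hausdorff--Young inequality, a single variation norm controls the $L^r$-averages of $\widehat f$ in one direction at all scales. For even $p'$ we develop Vitturi's idea \cite{V} of expanding the $L^{p'}$-norm as a convolution. That argument rests on the Hardy--Littlewood majorant property, which fails for the remaining exponents \cite{B,Fo}. In Section \ref{sec-div} we turn this failure into the counterexample of Theorem \ref{main}(ii).

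\section{The strong maximal function of $\widehat f$ on the support of a measure}

For $f\in L^p(\bR^n)$ and $1\le r\le p'$, set
$$
\cM_rf(x)=\sup_R\Big(\frac1{|R|}\int_R|\widehat f(y)|^r\,dy\Big)^{1/r}\ ,
$$
where $R$ ranges over the rectangles centered at $x$. By the Hausdorff--Young inequality, this is a lower semicontinuous function of $(x,f)\in\bR^n\times L^p$.

\begin{theorem}\label{strong}
Let $1<p<2$, $1\le q<\infty$, and suppose that $q>p$ or that $p'$ is an even integer. If $\mu$ satisfies \eqref{restr}, then
$$
\|\cM_rf\|_{L^q(\mu)}\le C_{n,p,q,r}\,A\,\|f\|_{L^p(\bR^n)}\ ,\qquad 1\le r<p'\ .
$$
\end{theorem}

This applies in particular to spheres of every dimension.\footnote{The arXiv version of \cite{R2} asserts that the strong maximal function cannot satisfy the full range of restriction estimates on $S^{n-1}$ when $n\ge4$. In the example given there, $\widehat f$ is the characteristic function of a tube of radius $t$ around a coordinate axis. The lower bound $t^{1/r}$ used for $\cM_rf$ on a fixed portion of the sphere should be $t^{(n-1)/r}$, and the example then only shows that $r\le p'$.}

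By Fatou's lemma, it suffices to prove the theorem for $f$ bounded with compact support. Inequality \eqref{restr} extends to such $f$ by approximation. By H\"older's inequality we may take $2\le r<p'$.

\subsection*{The case $q>p$}
The first estimate below is the variational Christ--Kiselev lemma, and our proof follows the one in \cite[Lemma 5]{K}. The second is a variant needed in Section \ref{sec-leb}.

\begin{lemma}\label{var}
Let $1\le p<q<\infty$, let $B$ be a Banach space, $g_1,\dots,g_N\in L^q(\mu;B)$ and $w_1,\dots,w_N\ge0$. For an interval $J\subseteq\{1,\dots,N\}$ put $g_J=\sum_{k\in J}g_k$ and $w(J)=\sum_{k\in J}w_k$. Assume that $\|g_J\|_{L^q(\mu;B)}\le w(J)^{1/p}$ for all $J$. Let
$$
V_\varrho(x)=\max_{\mathcal J}\Big(\sum_{J\in\mathcal J}\|g_J(x)\|_B^\varrho\Big)^{1/\varrho}\ ,
$$
where $\mathcal J$ ranges over families of disjoint intervals. Then, with $C=C_{p,q,\varrho}$,
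$$
\|V_\varrho\|_{L^q(\mu)}\le
\begin{cases}
C\big(\sum_kw_k\big)^{1/p}&\text{if }\varrho>p\ ,\\[2pt]
C\big(\sum_kw_k^{\varrho/p}\big)^{1/\varrho}&\text{if }1\le\varrho<p\ .
\end{cases}
$$
\end{lemma}

\begin{proof}
We may assume $\varrho\le q$. Every nonempty interval $I$ contains a point $k(I)$ such that the parts $I_-$, $I_+$ of $I$ to its left and right satisfy $w(I_\pm)\le w(I)/2$. Let $\cT$ be the tree of nonempty intervals obtained from $\{1,\dots,N\}$ by iterating this splitting. Let $g_I^*$ be the maximum of $\|g_J\|_B$ over the initial segments $J$ of $I$. Since
$$
g_I^*\le\max\big(g^*_{I_-},g^*_{I_+}\big)+\big\|g_{I_-\cup\{k(I)\}}\big\|_B\ ,
$$
induction gives $\|g_I^*\|_q\le C_0w(I)^{1/p}$ with $C_0=(1-2^{1/q-1/p})^{-1}$.

If $I$ is the smallest element of $\cT$ containing a nonempty interval $J$, then $\|g_J\|_B\le2g_I^*$ and $k(I)\in J$. So disjoint intervals $J$ give distinct intervals $I$, and Minkowski's inequality yields
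$$
\|V_\varrho\|_q^\varrho\le2^\varrho\sum_{I\in\cT}\|g_I^*\|_q^\varrho\le(2C_0)^\varrho S\ ,\qquad S=\sum_{I\in\cT}w(I)^\gamma\ ,\quad\gamma=\varrho/p\ .
$$
If $\gamma>1$, the $j$-th generation of $\cT$ contributes at most $2^{-j(\gamma-1)}(\sum_kw_k)^\gamma$ to $S$. If $\gamma<1$, we multiply the identity $w(I)=w(I_-)+w(I_+)+w_{k(I)}$ by $w(I)^{\gamma-1}$ to get
$$
w(I)^\gamma\le2^{\gamma-1}\big(w(I_-)^\gamma+w(I_+)^\gamma\big)+w_{k(I)}^\gamma\ .
$$
Summing over $\cT$ gives $S\le2^{\gamma-1}S+\sum_kw_k^\gamma$.
\end{proof}

We shall separate variables by means of the identity
\begin{equation}\label{sep}
e^{-iuy}=\int_{(0,1]}\one_{\{u<v\}}\,h(y,v)\,d\lambda(v)\ ,\qquad0\le u<1\ ,\quad|y|\le\pi\ .
\end{equation}
Here $\lambda$ is Lebesgue measure plus a unit mass at $1$, $h(y,v)=iye^{-ivy}$ for $v<1$, and $h(y,1)=e^{-iy}$. Thus $|h|\le\pi$ and $\lambda$ has mass $2$.

\begin{proof}[Proof of Theorem \ref{strong} for $q>p$]
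Let $B=L^r([-\pi,\pi]^n)$, with normalized measure. Fix positive Borel functions $\eps_1,\dots,\eps_n$ on $\bR^n$ taking finitely many values. For $0\le j\le n$ define $T_jf(x)\in B$ by
$$
T_jf(x)(y)=\widehat f\big(x+(\eps_1(x)y_1,\dots,\eps_j(x)y_j,0,\dots,0)\big)\ .
$$
By monotone convergence it is enough to prove, for $j=n$ and with $C$ independent of the functions $\eps_i$, that
\begin{equation}\label{Tj}
\|T_jf\|_{L^q(\mu;B)}\le C^jA\|f\|_p\ .
\end{equation}
For $j=0$ this is \eqref{restr}. Assume it for $j-1$, and write $f_J=f\one_{\{\xi_j\in J\}}$ for an interval $J\subset\bR$.

Fix $x$ and put $\eps=\eps_j(x)$. In the integral defining $\widehat f$, write $\eps\xi_j=l+u$ with $l\in\bZ$, $0\le u<1$, and apply \eqref{sep}. With $J(l,v)=[l/\eps,(l+v)/\eps)$ we obtain
$$
T_jf(x)(y)=\int_{(0,1]}h(y_j,v)\sum_{l\in\bZ}e^{-ily_j}\,T_{j-1}f_{J(l,v)}(x)(y)\,d\lambda(v)\ .
$$
The coefficients of this trigonometric polynomial do not depend on $y_j$. We apply the Hausdorff--Young inequality in $y_j$ and then, since $r'\le r$, Minkowski's inequality in the other variables. This gives
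\begin{equation}\label{key}
\|T_jf(x)\|_B\le2\pi\sup_{\mathcal J}\Big(\sum_{J\in\mathcal J}\|T_{j-1}f_J(x)\|_B^{r'}\Big)^{1/r'}\ ,
\end{equation}
where $\mathcal J$ ranges over all finite families of disjoint bounded intervals of $\bR$. The function $\eps_j$ no longer appears on the right.

Since $T_{j-1}f_J(x)$ is continuous in the endpoints of $J$, the supremum is the increasing limit, as $N\to\infty$, of the suprema over families with endpoints in $2^{-N}\bZ$. To each of these we apply Lemma \ref{var} with $\varrho=r'>p$ and
$$
g_k=T_{j-1}f_{J_k}\ ,\qquad w_k=\big(C^{j-1}A\|f_{J_k}\|_p\big)^p\ ,\qquad J_k=2^{-N}[k,k+1)\ .
$$
This proves \eqref{Tj}.
\end{proof}

\subsection*{The case $p'=2k$}
For a bounded Borel function $\Phi$ on $\bR^n$, set
$$
\|\Phi\|_Z=\sup\Big\{\int|\Phi|\,d\sigma:\ \sigma\text{ a finite positive measure},\ \|\widehat\sigma\|_{2k}\le1\Big\}\ .
$$
By Plancherel's theorem, $\|\widehat\sigma\|_{2k}^k=(2\pi)^{n/2}\|\sigma^{*k}\|_2$ for every finite complex measure $\sigma$. Hence $\|\widehat{\phi\sigma}\|_{2k}\le\|\widehat\sigma\|_{2k}$ if $\sigma\ge0$ and $|\phi|\le1$. This is the majorant property. It follows that
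\begin{equation}\label{Z}
\|\widehat f\|_Z\le\|f\|_p\ ,\qquad\|\Phi\|_{L^q(\mu)}\le A\|\Phi\|_Z\ .
\end{equation}
Indeed, $\int|\widehat f|\,d\sigma=\int f\,\widehat{\phi\sigma}$ for a unimodular $\phi$, which gives the first inequality. The second comes from the dual form $\|\widehat{g\mu}\|_{2k}\le A\|g\|_{L^{q'}(\mu)}$ of \eqref{restr}.

Let $M_{j,r}\Phi=(M_j|\Phi|^r)^{1/r}$, where $M_j$ is the centered Hardy--Littlewood maximal operator in the $j$-th variable. We have $\cM_rf\le M_{1,r}\cdots M_{n,r}\widehat f$ at every point. In view of \eqref{Z}, the next lemma completes the proof of Theorem \ref{strong}.

\begin{lemma}
If $1<r<2k$, then $\|M_{j,r}\Phi\|_Z\le C\|\Phi\|_Z$.
\end{lemma}

\begin{proof}
Let $\Phi\ge0$, $\sigma\ge0$ and $\|\widehat\sigma\|_{2k}\le1$. After linearization, we have to bound
\begin{equation}\label{lin}
\int\frac12\int_{-1}^1\Phi\big(x+\eps(x)te_j\big)\,a(x,t)\,dt\,d\sigma(x)\ ,
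\end{equation}
where $\eps>0$ and $a\ge0$ are Borel functions and $\frac12\int_{-1}^1a(x,t)^{r'}dt\le1$ for all $x$. Write $a=\sum_{l\ge0}a_l$, with $a_0=a\one_{\{a<2\}}$ and $a_l=a\one_{\{2^l\le a<2^{l+1}\}}$ for $l\ge1$.

Fix $l$, and let $\alpha_x$ be the image of $\frac12a_l(x,t)\,dt$ under $t\mapsto\eps(x)te_j$. As a measure on the $j$-th axis, it has density at most $2^l/\eps(x)$ and mass at most $m=2^{-lr'/r}$. Put $\sigma_l=\int\delta_x*\alpha_x\,d\sigma(x)$, so that \eqref{lin} equals $\sum_l\int\Phi\,d\sigma_l$.

Given points $x_1,\dots,x_k$, let $\eps=\max_i\eps(x_i)$. The measure $\alpha=\alpha_{x_1}*\dots*\alpha_{x_k}$ is supported in $[-k\eps,k\eps]e_j$. Its mass is at most $m^k$ and its density is at most $2^lm^{k-1}/\eps$. Choose $u\in(1,2)$ with $ku>r$. For every Borel function $H\ge0$, H\"older's inequality gives
$$
\int H(z+y)\,d\alpha(y)\le Cm^k(2^l/m)^{1/u}M_{j,u}H(z)\ .
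$$
Take $z=x_1+\dots+x_k$ and integrate with respect to $\sigma$ in each $x_i$. Since $M_{j,u}$ is bounded on $L^2$,
$$
\int H\,d\sigma_l^{*k}\le Cm^k(2^l/m)^{1/u}\|H\|_2\,\|\sigma^{*k}\|_2\ .
$$
As $2^l/m=2^{lr'}$, this means that $\|\widehat{\sigma_l}\|_{2k}\le C2^{-lr'(1/r-1/(ku))}$. Therefore \eqref{lin} is at most $\|\Phi\|_Z\sum_l\|\widehat{\sigma_l}\|_{2k}\le C\|\Phi\|_Z$.
\end{proof}

\section{Lebesgue points of $\widehat f$ on the support of a measure}\label{sec-leb}

\begin{proof}[Proof of Theorem \ref{main}{\rm(i)}]
Let $\Omega f(x)$ be the $r$-th root of the upper limit of the averages in \eqref{leb}. If $g\in\cS(\bR^n)$, then $\widehat g$ is continuous, so
$$
\Omega f\le\cM_r(f-g)+|\cR(f-g)|\qquad\mu\text{-a.e.}
$$
By Theorem \ref{strong}, the $L^q(\mu)$-norm of the right-hand side is at most $C\|f-g\|_p$, which can be made arbitrarily small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{endpoint}{\rm(ii)}]
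We may assume that $\mu$ has compact support. We use Nikishin's theorem \cite[Ch.~VI]{GR}. It states that, for a finite measure $\mu$ and $1\le p_0\le2$, a linear operator on $L^{p_0}$ which is continuous in $\mu$-measure is of weak type $(p_0,p_0)$ outside a set of arbitrarily small measure. So we may assume that $\cR$ is of weak type $(p_0,p_0)$.

Fix $p_1\in(p,p_0)$. Interpolation with the $L^1\to L^\infty$ bound gives \eqref{restr} for the pairs $(p_1,q)$ and $(p,q)$, with some $q>p_0$. The assertion for $r<p'$ now follows from Theorem \ref{main}(i). For $r=p'$, by the same density argument, it suffices to prove that $\|\cN f\|_{L^q(\mu)}\le C\|f\|_p$, where
$$
\cN f(x)=\sup_{j\ge0}\Big(\int_{[-\pi,\pi]^n}\big|\widehat f(x+2^{-j}y)\big|^{p'}dy\Big)^{1/p'}\ .
$$

Suppose first that $f$ is bounded and supported in $[0,2^N)^n$. Apply \eqref{sep} in all $n$ variables and then the Hausdorff--Young inequality. As in \eqref{key}, we get
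\begin{equation}\label{N}
\cN f(x)\le C\sup_{j\ge0}\Big(\sum_{Q\in\mathcal D_j}\sup_R\big|\widehat{f\one_{Q\cap R}}(x)\big|^p\Big)^{1/p}\ ,
\end{equation}
where $\mathcal D_j$ is the set of dyadic cubes of side $2^j$ and $R$ ranges over all rectangles. By monotone convergence we may restrict $R$ to a finite family.

The operator $Tf=(\widehat{f\one_R})_R$ maps $L^{p_1}$ to $L^q(\mu;\ell^\infty)$, with a norm independent of the family. This is the multi-parameter Christ--Kiselev lemma of \cite{BK}. It also follows by applying Lemma \ref{var} once in each variable, with $B$ an $\ell^\infty$ space.

Enumerate the unit cubes $Q_k$ of $[0,2^N)^n$ so that those lying in any given dyadic cube are consecutive. Then \eqref{N} is bounded by $CV_p$, with $g_k=T(f\one_{Q_k})$. The second estimate of Lemma \ref{var}, with $p_1$ in place of $p$ and $\varrho=p$, gives
$$
\|\cN f\|_{L^q(\mu)}\le C\Big(\sum_{Q\in\mathcal D_0}\|f\|_{L^{p_1}(Q)}^p\Big)^{1/p}\ .
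$$
By translation and Fatou's lemma, this holds for all bounded $f\in L^p$.

For general $f\in L^p$, take $\psi\in\cS$ with $\widehat\psi=1$ on $\operatorname{supp}\mu+[-\pi,\pi]^n$. Then $\cN f=\cN(f*\psi)$ on $\operatorname{supp}\mu$, and $\sum_{Q\in\mathcal D_0}\sup_Q|f*\psi|^p\le C\|f\|_p^p$.
\end{proof}

The remaining assertion is an analogue of Saks' theorem on the failure of strong differentiation in $L^1$.

\begin{proof}[Proof of Theorem \ref{endpoint}{\rm(i)}]
Rotate the plane so that the eigenvectors of $\big(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\big)$ lie on the axes, and let $\Gamma=\bZ\gamma_1+\bZ\gamma_2$ be the image of $\bZ^2$, with $\gamma_1,\gamma_2$ orthonormal. This matrix induces an ergodic automorphism of $\bR^2/\Gamma$ which preserves the function
$$
\Delta(u)=\inf_{v\in u+\Gamma}|v_1v_2|\ .
$$
Since $\Delta(u)\le|u|^2$, we have $\Delta=0$ almost everywhere.

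The $\Gamma$-periodic function
$$
P_N(u)=N^{-2/p}\sum_{0\le k_1,k_2<N}e^{2\pi i(k_1\gamma_1+k_2\gamma_2)\cdot u}
$$
satisfies $\int_{|u|<1/N}|P_N|^{p'}\ge c>0$. The rectangle centered at $v$ with half-sides $|v_1|+\frac1N$, $|v_2|+\frac1N$ contains this disk. Hence, if $\Delta(u)=0$ and $\delta>0$, the supremum of the averages of $|P_N|^{p'}$ over rectangles centered at $u$ with sides at most $\delta N$ tends to infinity with $N$.

Fix $j\ge1$. Let $\cM^j$ be defined as $\cM_{p'}$, using only rectangles with sides at most $2^{-j}$. Take $\Theta\in C_c^\infty(\bR^n)$ equal to $1$ for $|x|\le j+n$, and define
$$
\widehat{g_{N,u}}(x)=\Theta(x)P_N\big(u+N(x_1,x_2)\big)\ .
$$
The function $g_{N,u}$ is a combination of $1$-separated translates of a fixed Schwartz function, with coefficients of $\ell^p$-norm $1$. So $\|g_{N,u}\|_p\le C_j$. By Fubini's theorem there is $u$ such that $\cM^jg_{N,u}(x)\to\infty$ for $\mu$-a.e. $x$ with $|x|\le j$. Consequently the set
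$$
U_j=\Big\{f\in L^p:\ \mu\big\{x:|x|\le j,\ \cM^jf(x)\le j\big\}<2^{-j}\Big\}
$$
contains $f_0+\eta g_{N,u}$ for any $f_0\in\cS$, $\eta>0$ and $N$ large. Thus $U_j$ is dense. It is open by lower semicontinuity and Fatou's lemma. By Baire's theorem there is $f\in\bigcap_jU_j$, and the Borel--Cantelli lemma shows that $f$ has the required property.
\end{proof}

\section{Divergence of the averages of $\widehat f$ when $q\le p$}\label{sec-div}

In this section $1<p<2$, and $s=p'$ is not an even integer. Since $\mu$ will be a probability measure, it suffices to prove Theorem \ref{main}(ii) for $q=p$.

The mechanism of divergence is the classical one for rearranged Haar series, due to Ul'yanov and Olevski\u\i\ (see \cite{KS}). If the Haar functions are ordered by the midpoints of their supports, then at each point some partial sum collects only terms of one sign. The difficulty is to build such a system into a restriction operator while controlling that operator on all of $L^p$. We first do this for polynomials on a finite probability space, and then pass to the circle by means of Riesz products.

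\subsection*{A set without the majorant property}
Let $m=\lfloor s/2\rfloor+2$. On $\{0,1\}^M$, with the uniform probability measure, put
$$
V_Mc(x)=\sum_{\gamma\in\bZ_m^M}c_\gamma e^{2\pi i\gamma\cdot x/m}\ ,\qquad\omega(x)=e^{\pi i(x_1+\dots+x_M)/m}\ .
$$
Note that $\omega^2$ is the restriction of a character of $\bZ_m^M$.

We shall repeatedly use the fact that, for $a\le b$, the $L^a\to L^b$ norm of a tensor product of operators is the product of their norms. This is a consequence of Minkowski's inequality.

\begin{lemma}\label{two}
There are $\lambda>0$ and $\kappa\in(0,1)$, depending only on $p$, such that for every $M$, with $\Lambda=\lambda^M$:
\begin{enumerate}
\item[\rm(a)] $\|V_Mc\|_2\le\Lambda\|c\|_p$;
\item[\rm(b)] $\overline\omega=V_Mc$ for some $c$ with $\|c\|_p=1/\Lambda$;
\item[\rm(c)] $|\bE\,V_Mc|\le\kappa^M\Lambda\|c\|_p$;
\item[\rm(d)] $|\bE\,(\omega\,V_Mc\,\overline{V_Mc'})|\le\kappa^M\Lambda^2\|c\|_p\|c'\|_p$.
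\end{enumerate}
\end{lemma}

\begin{proof}
All four statements tensorize, so let $M=1$, and let $\lambda$ be the norm of $V=V_1:\ell^p\to L^2$. We claim that the unit vectors $g=(g_0,g_1)\in L^2$ with $\|V^*g\|_s=\lambda$ are exactly those with $g_1^m=-g_0^m$.

For a unit vector $g$ write $\overline{g_0}g_1=ue^{i\psi}$, with $0\le u\le1$. Then
$$
\|V^*g\|_s^s=2^{-s/2}\sum_{\gamma\in\bZ_m}\phi(uy_\gamma)\ ,\qquad\phi(y)=(1+y)^{s/2}\ ,\quad y_\gamma=\cos\Big(\psi-\frac{2\pi\gamma}m\Big)\ .
$$
The sum is strictly convex in $u$, with derivative $0$ at $u=0$. So a maximizer has $u=1$, that is, $|g_0|=|g_1|$.

What remains is a sum of powers of the distances to the vertices of a regular polygon. Its extrema are known \cite{NR}, and can be found as follows. For $-1<\cos m\psi<1$, the $y_\gamma$ are the $m$ distinct roots of $T_m(y)=\cos m\psi$, where $T_m$ is the Chebyshev polynomial. The derivative of $\sum\phi(y_\gamma)$ with respect to $\cos m\psi$ is therefore
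$$
\sum_\gamma\frac{\phi'(y_\gamma)}{T_m'(y_\gamma)}=2^{1-m}\sum_\gamma\frac{\phi'(y_\gamma)}{\prod_{\gamma'\ne\gamma}(y_\gamma-y_{\gamma'})}=2^{1-m}\frac{\phi^{(m)}(y)}{(m-1)!}
$$
for some $y\in(-1,1)$, by the mean value theorem for divided differences. Since $s/2$ is not an integer, our choice of $m$ makes $\phi^{(m)}$ negative. So the maximum is attained exactly when $\cos m\psi=-1$, which proves the claim.

If $\|c\|_p=1$ and $\|Vc\|_2=\lambda$, then $Vc/\lambda$ is a maximizer for $V^*$. Every maximizer is of this form, by the equality case of the Cauchy--Schwarz inequality. Now $\overline\omega$ is a maximizer, which gives (b). The constant $1$ is not, which gives (c). If (d) failed for every $\kappa<1$, compactness would produce a maximizer $g$ such that $\omega g$ is also a maximizer. The claim excludes this.
\end{proof}

\subsection*{A polynomial model}
A polynomial will mean a polynomial in complex variables $t_1,\dots,t_N$ and their conjugates. We use the norm
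$$
\Big\|\sum_{\alpha,\alpha'}a_{\alpha\alpha'}\frac{t^\alpha\,\overline t^{\alpha'}}{(\alpha!\,\alpha'!)^{1/s}}\Big\|_*=\Big(\sum_{\alpha,\alpha'}|a_{\alpha\alpha'}|^p\Big)^{1/p}\ ,
$$
which is multiplicative on polynomials in disjoint sets of variables.

\begin{lemma}\label{model}
For every $\eta>0$ there are a finite probability space $L$, a function $t=(t_1,\dots,t_N):L\to\bC^N$ and a polynomial $Q$ with $Q(0)=0$, such that:
\begin{enumerate}
\item[\rm(a)] $\|P(t)\|_{L^p(L)}\le(1+\eta)\|P\|_*$ for every polynomial $P$;
\item[\rm(b)] $\|Q\|_*\le\eta$, and $\max_j|Q(t_1,\dots,t_j,0,\dots,0)|\ge1/\eta$ at every point of $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Parameters.} Let $H$ and $h$ be large integers, to be chosen in this order. Put $\theta=h^{-1/(2s)}$, and fix $M$ with $h2^h\kappa^M\le1$.

For $\tau>0$ and $x\in\{0,1\}^M$ let $u(x)=(\tau e^{2\pi ix_j/m})_{j\le M}\in\bC^M$. For $\gamma\in\bZ_m^M$ let
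$$
W_\gamma=\sum_{\alpha-\alpha'\equiv\gamma\ (\mathrm{mod}\ m)}\frac{\tau^{s(|\alpha|+|\alpha'|)}}{\alpha!\,\alpha'!}=\prod_{j=1}^M\frac1m\sum_{a\in\bZ_m}e^{-2\pi ia\gamma_j/m}\,e^{2\tau^s\cos(2\pi a/m)}\ .
$$
Set $W=\max_\gamma W_\gamma^{1/s}$ and $E=W\Lambda$. Group the monomials of a polynomial $P$ in $kM$ variables according to the class of $\alpha-\alpha'$ modulo $m$. H\"older's inequality in each class shows that
\begin{equation}\label{emul}
P\big(u(x^1),\dots,u(x^k)\big)=V_{kM}c(x^1,\dots,x^k)\ ,\qquad\|c\|_p\le W^k\|P\|_*\ .
\end{equation}

As $\tau\to\infty$, every $W_\gamma$ is asymptotic to $(e^{2\tau^s}/m)^M$. By Lemma \ref{two}(b) and the sharpness of H\"older's inequality, for large $\tau$ there is a polynomial $\Phi$ in $M$ variables with
\begin{equation}\label{Phi}
\Phi\big(u(x)\big)=\overline{\omega(x)}\ ,\qquad\|\Phi\|_*\le(1+1/h)/E\ .
\end{equation}
Since $E\to\infty$, we can fix such a $\tau$ together with an even integer $d$ satisfying
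$$
E^p\le d\le(1+1/h)E^p\ .
$$

\emph{The space and the variables.} The space $L$ carries independent, uniformly distributed random variables
$$
l_0\in\{0,\dots,Hd-1\}\ ,\quad l_1,\dots,l_h\in\{0,\dots,d-1\}\ ,\quad x^1,\dots,x^h\in\{0,1\}^M\ .
$$
For $1\le k\le h$ put $I_k=(l_0,\dots,l_{k-1})$. We call the $Hd^k$ possible values of $I_k$ the vertices of level $k$. We write $J\preceq I$ if the vertex $J$ is an initial segment of $I$, possibly equal to $I$. Let $\sigma_k=1$ if $l_k\ge d/2$ and $\sigma_k=-1$ otherwise, and let $\Omega_k=\omega(x^1)\cdots\omega(x^k)$.

To a vertex $I$ of level $k$ we attach the $M+1$ complex functions
$$
u_I=\one_{\{I_k=I\}}\,u(x^k)\ ,\qquad v_I=\one_{\{I_k=I\}}\,\theta\sigma_k\Omega_k\ .
$$
These are the components of $t$. We list the components of all the $u_I$ first. They are followed by the $v_I$, in nondecreasing order of the midpoints
$$
\operatorname{mid}(I)=\sum_{j<k}i_jd^{-j}+\tfrac12d^{1-k}\ ,\qquad I=(i_0,\dots,i_{k-1})\ .
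$$

\emph{Proof of} (a). A monomial vanishes on $L$ unless the vertices of its variables form a chain. Let $P_I$ be the part of $P$ made of the monomials for which this chain has last element $I$. Then
$$
P(t)=P(0)+\sum_{k=1}^hY_k\ ,\qquad Y_k=\sum_{I\text{ of level }k}P_I(t)\ ,
$$
and $P_I(t)$ vanishes outside the event $\{I_k=I\}$. Let $\cG_k$ be the $\sigma$-algebra generated by $l_0,\dots,l_k,x^1,\dots,x^k$. Then $Y_k$ is $\cG_k$-measurable and $I_k$ is $\cG_{k-1}$-measurable.

Fix $I$ of level $k$, and denote by $\|\cdot\|_{2,I}$ the $L^2$-norm for the conditional probability given $I_k=I$. We claim that
\begin{equation}\label{node}
\|P_I(t)\|_{2,I}\le5E^k\|P_I\|_*\ ,\qquad\big\|\bE\big(P_I(t)\,|\,\cG_{k-1}\big)\big\|_{2,I}\le\frac3hE^k\|P_I\|_*\ .
\end{equation}

To see this, expand $P_I$ in the $k$ variables $v=(v_J)_{J\preceq I}$ as
$$
P_I=\sum_{a,a'}\frac{v^a\,\overline v^{a'}}{(a!\,a'!)^{1/s}}P_{aa'}\ .
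$$
Here the $P_{aa'}$ are polynomials in $(u_J)_{J\preceq I}$, and $\sum\|P_{aa'}\|_*^p=\|P_I\|_*^p$. Let $\delta\in\{0,1\}^k$ be the class of $a+a'$ modulo $2$. On $\{I_k=I\}$, the monomial $v^a\overline v^{a'}$ equals $\theta^{|a|+|a'|}\prod_j(\sigma_j\Omega_j)^{\delta_j}$ times a character of $\bZ_m^{kM}$. Multiplying $V_{kM}c$ by a character only permutes the entries of $c$. So \eqref{emul} gives, on this event,
\begin{equation}\label{parity}
P_I(t)=\sum_{\delta\in\{0,1\}^k}\Big(\prod_{j=1}^k(\sigma_j\Omega_j)^{\delta_j}\Big)V_{kM}c_\delta\ ,
\end{equation}
where, by H\"older's inequality and $\sinh\le\cosh$,
\begin{align*}
\|c_\delta\|_p&\le W^k\sum_{a+a'\equiv\delta}\frac{\theta^{|a|+|a'|}}{(a!\,a'!)^{1/s}}\|P_{aa'}\|_*\\
&\le W^k\big(\cosh(2\theta^s)\big)^{k/s}\Big(\sum_{a+a'\equiv\delta}\|P_{aa'}\|_*^p\Big)^{1/p}\ .
\end{align*}
Since $(\cosh(2\theta^s))^h\le\exp(2h\theta^{2s})=e^2$ and $p<2<s$, we obtain
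\begin{equation}\label{cdelta}
\Big(\sum_\delta\|c_\delta\|_p^2\Big)^{1/2}\le3W^k\|P_I\|_*\ .
\end{equation}

Let $\delta\ne\delta'$, and let $j$ be the last index at which they differ. Then $\prod_i\Omega_i^{\delta_i-\delta'_i}$ is a product of powers of $\omega(x^1),\dots,\omega(x^k)$ in which $\omega(x^j)$ has exponent $\pm1$. We use Lemma \ref{two}(d) in $x^j$, and (a) with the Cauchy--Schwarz inequality in the other $x^i$. It follows that the corresponding two terms of \eqref{parity} have inner product of modulus at most $\kappa^M\Lambda^{2k}\|c_\delta\|_p\|c_{\delta'}\|_p$. Hence
$$
\|P_I(t)\|_{2,I}^2\le\Lambda^{2k}(1+2^h\kappa^M)\sum_\delta\|c_\delta\|_p^2\ .
$$
With \eqref{cdelta}, this gives the first half of \eqref{node}.

For the second half, averaging in $l_k$ removes the terms of \eqref{parity} with $\delta_k=1$. In the other terms, only $V_{kM}c_\delta$ depends on $x^k$. By Lemma \ref{two}(a) and (c), its average in $x^k$ has $L^2$-norm at most $\kappa^M\Lambda^k\|c_\delta\|_p$. Summing in $\delta$ and using $2^h\kappa^M\le1/h$ completes the proof of \eqref{node}.

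For fixed $k$, the events $\{I_k=I\}$ are disjoint and have probability $1/(Hd^k)\le1/(HE^{kp})$. So \eqref{node} and H\"older's inequality yield
$$
\sum_k\|Y_k\|_p^p\le\frac{5^p}H\|P\|_*^p\ ,\qquad\sum_k\big\|\bE(Y_k|\cG_{k-1})\big\|_p\le\frac3{H^{1/p}}\|P\|_*\ .
$$
For $1\le p\le2$, martingale differences $X_k$ satisfy $\|\sum X_k\|_p^p\le C\sum\|X_k\|_p^p$ with an absolute constant \cite{BE}. Taking $X_k=Y_k-\bE(Y_k|\cG_{k-1})$, we conclude that
$$
\|P(t)\|_p\le(1+CH^{-1/p})\|P\|_*\ .
$$
This is (a) if $H$ is large. The choice of $H$ does not depend on $h$.

\emph{Proof of} (b). Let
$$
Q_0=\sum_Iv_I\prod_{J\preceq I}\Phi(u_J)\ .
$$
Different summands have no monomial in common, so \eqref{Phi} gives
$$
\|Q_0\|_*^p\le\sum_{k=1}^hHd^k(1+1/h)^{kp}E^{-kp}\le e^3Hh\ .
$$
On $L$, the summand of a vertex $I$ of level $k$ equals $\theta\sigma_k\one_{\{I_k=I\}}$.

Fix a point of $L$, let $h_+$ be the number of $k$ with $\sigma_k=1$, and put $y=\sum_{j\le h}l_jd^{-j}$. Then $\operatorname{mid}(I_k)\le y$ if and only if $\sigma_k=1$. So setting to zero all $v_I$ with $\operatorname{mid}(I)>y$ gives $Q_0$ the value $\theta h_+$, while $Q_0(t)=\theta(2h_+-h)$. One of these two numbers has modulus at least $\theta h/3$.

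Thus $Q=\eta(e^3Hh)^{-1/p}Q_0$ has $\|Q\|_*\le\eta$, and the maximum in (b) is at least $\frac13\eta(e^3H)^{-1/p}h^{1/(2s)}$. This exceeds $1/\eta$ for large $h$.
\end{proof}

\subsection*{Averages of Riesz products}
Let $\bT$ be the unit circle in $\bC$. For complex numbers $b_k$ and $\zeta_k\in\{-1,0,1\}$ we write
$$
b^\zeta=\prod_{\zeta_k=1}b_k\prod_{\zeta_k=-1}\overline{b_k}\ .
$$
The next lemma reduces the restriction inequality for an average of Riesz products to an inequality involving only their coefficients.

\begin{lemma}\label{riesz}
Let $p<r\le2$. There are $\beta_*\in(0,\frac12]$ and $C$, depending only on $p,r$, with the following property. Let $b_0,\dots,b_{D-1}$ be complex functions on a finite probability space $L$, with $\beta_k=\max|b_k|\le\beta_*$. Assume that
$$
\Big\|\sum_{\zeta\in\{-1,0,1\}^D}c_\zeta b^\zeta\Big\|_{L^r(L)}\le A\|c\|_p
$$
for all $c$. Put $w(z)=\bE\prod_{k<D}\big(1+2\re(\overline{b_k}z^{3^k})\big)$. Then, for each $z_*\in\bT$, the weights $3^{-D}w(z)$ define a probability measure $\pi$ on $\{z:z^{3^D}=z_*\}$, and
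$$
\Big\|\sum_{0\le j<3^D}c_jz^j\Big\|_{L^r(\pi)}\le A\exp\Big(C\sum_k\beta_k^{sr/p}\Big)\|c\|_p\ .
$$
\end{lemma}

\begin{proof}
We replace the factors of the product one at a time, as in Lindeberg's method. For $0\le k\le D$ let $Z_k=\{z:z^{3^{D-k}}=z_*\}$. A function $F$ on $Z_k$ has a unique expansion $\sum c_jz^j$ over any given complete system of residues modulo $3^{D-k}$. The norm $\|F\|_{(k)}=\|c\|_p$ does not depend on this system, and it is invariant under multiplication by $z$.

Let $\pi_k$ be the measure on $L\times Z_k$ with density
$$
\prod_{k\le l<D}\big(1+2\re(\overline{b_l}z^{3^{l-k}})\big)
$$
relative to the product of the probability on $L$ and the uniform probability on $Z_k$. The three cube roots of a point of $\bT$ have sum zero, and so do their squares. Hence $(\ell,z)\mapsto(\ell,z^3)$ maps $\pi_k$ to $\pi_{k+1}$, and all the $\pi_k$ are probability measures. Moreover, given $(\ell,z^3)$, the three values of $z$ have probabilities $\frac13(1+2\re(\overline{b_k}z))$, and the conditional mean of $z$ is $b_k$.

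Let $A_k$ be the best constant in
$$
\Big\|\sum_{\zeta\in\{-1,0,1\}^k}b^\zeta F_\zeta(z)\Big\|_{L^r(\pi_k)}\le A_k\Big(\sum_\zeta\|F_\zeta\|_{(k)}^p\Big)^{1/p}\ ,
$$
where $b^\zeta$ involves $b_0,\dots,b_{k-1}$. We know that $A_D\le A$ and we have to estimate $A_0$. So it suffices to prove that
\begin{equation}\label{step}
A_k^r\le\big(1+4(12\beta_k)^{sr/p}\big)A_{k+1}^r\ .
\end{equation}

Write $F_\zeta(z)=\sum_{j=-1}^1z^jF_{\zeta,j}(z^3)$, and set
$$
G_j=\sum_\zeta b^\zeta F_{\zeta,j}(z^3)\ ,\qquad a_j=A_{k+1}\Big(\sum_\zeta\|F_{\zeta,j}\|_{(k+1)}^p\Big)^{1/p}\ .
$$
Multiplying all the $F_\zeta$ by $z$ permutes the $a_j$ cyclically. So we may assume that $a_0=1\ge a_{\pm1}$. Put $\delta=(a_1^p+a_{-1}^p)^{1/p}\le2$ and $\beta=\beta_k$. With $Y=G_0+zG_1+\overline zG_{-1}$, inequality \eqref{step} amounts to
\begin{equation}\label{goal}
\|Y\|_r^r\le\big(1+4(12\beta)^{sr/p}\big)(1+\delta^p)^{r/p}\ .
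\end{equation}

Given $(\ell,z^3)$, the mean of $Y$ is $Y_0=G_0+b_kG_1+\overline{b_k}G_{-1}$, and its variance is at most $(|G_1|+|G_{-1}|)^2$. The definition of $A_{k+1}$ gives both $\|G_j\|_r\le a_j$ and $\|Y_0\|_r\le(1+\delta^p)^{1/p}$. Since $r\le2$,
\begin{equation}\label{first}
\|Y\|_r^r\le\|Y_0\|_r^r+(2\delta)^r\le\min\big\{(1+\delta^p)^{r/p},(1+2\beta\delta)^r\big\}+4\delta^r\ .
\end{equation}
The functions $1,z,\overline z$ are orthonormal for the uniform probability on three cube roots. So the conditional mean of $|Y|^2$ is at most $(1+2\beta)\sum_j|G_j|^2$, and
\begin{equation}\label{second}
\|Y\|_r^r\le(1+2\beta)(1+\delta^r)\ .
\end{equation}

Fix $\delta_0\in(0,1)$ with $8\delta_0^{r-p}\le1$. Since $r>p$, we can choose $\beta_*$ so that $(1+2\beta_*)(1+\delta^r)\le(1+\delta^p)^{r/p}$ for $\delta_0\le\delta\le2$. There are three cases.
\begin{itemize}
\item If $\delta\ge\delta_0$, then \eqref{second} gives \eqref{goal}.
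\item If $\delta<\delta_0$ and $\delta^{p-1}\ge12\beta$, then \eqref{first} gives $\|Y\|_r^r\le1+6\beta\delta+4\delta^r\le1+\delta^p$.
\item If $\delta^{p-1}<12\beta$, then $\delta^r\le(12\beta)^{sr/p}$, and \eqref{goal} follows from the first term of the minimum in \eqref{first}.\qedhere
\end{itemize}
\end{proof}

\subsection*{Proof of Theorem \ref{main}(ii)}
For a trigonometric polynomial $F$ on $\bT$, let $\|F\|_{\cF\ell^p}$ be the $\ell^p$-norm of its coefficients.

\emph{The measure on $\bT$.} For $\nu\ge1$ apply Lemma \ref{model} with $\eta=\eta_\nu=2^{-\nu}$, obtaining $L_\nu$, $t^\nu=(t_j^\nu)_{j\le N_\nu}$ and $Q_\nu$. To each pair $(\nu,j)$ we assign a block $B_{\nu,j}$ of $K_\nu$ consecutive positive integers. The blocks are disjoint and follow the lexicographic order of the pairs. The large integers $K_\nu$ will be chosen independently of the positions of the blocks, and the positions will be fixed last.

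On the probability space $\prod_\nu L_\nu$ define
$$
b_k=K_\nu^{-1/s}\,t_j^\nu\quad\text{if }k\in B_{\nu,j}\ ,\qquad b_k=0\quad\text{if $k$ is in no block}\ .
$$
For $K_\nu$ large we have $|b_k|\le\frac12$, so the Riesz product
$$
\rho=\prod_{k\ge0}\big(1+2\re(\overline{b_k}z_k)\big)\ ,\qquad z_k=z^{3^k}\ ,
$$
is a random probability measure on $\bT$. Let $\mu_0=\bE\rho$. We claim that, if the $K_\nu$ are large,
\begin{equation}\label{circle}
\|F\|_{L^p(\mu_0)}\le C\|F\|_{\cF\ell^p}\ .
\end{equation}

Take $0=D_0<D_1<\cdots$ such that the blocks $B_{\nu,j}$ lie in $[D_{\nu-1},D_\nu)$. Fix $\nu$, drop it from the notation $K,t$, and consider the $b_k$ with $k$ in this interval. We have $b^\zeta=0$ unless $\zeta$ is supported in the blocks. If such a $\zeta$ has $\alpha_j$ entries $1$ and $\alpha_j'$ entries $-1$ in $B_{\nu,j}$, then
$$
b^\zeta=K^{-(|\alpha|+|\alpha'|)/s}\,t^\alpha\overline t^{\alpha'}\ .
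$$
There are at most $K^{|\alpha|+|\alpha'|}/(\alpha!\,\alpha'!)$ such $\zeta$. By H\"older's inequality, $\sum c_\zeta b^\zeta=P(t)$ for a polynomial with $\|P\|_*\le\|c\|_p$.

Since $L_\nu$ is finite, there is $r\in(p,2]$, independent of $K$, with $\|\cdot\|_{L^r(L_\nu)}\le(1+\eta_\nu)\|\cdot\|_{L^p(L_\nu)}$. So the inequality assumed in Lemma \ref{riesz} holds with $A=(1+\eta_\nu)^2$. Also $\sum_k\beta_k^{sr/p}\le C_\nu K^{1-r/p}$, which tends to $0$ as $K\to\infty$. For $K$ large, the lemma therefore applies, with a final constant at most $(1+\eta_\nu)^3$.

Let $w_\nu$ be the resulting weight, the indices being shifted by $D_{\nu-1}$, and let $D=D_\nu-D_{\nu-1}$. Write $F(z)=\sum_{0\le j<3^D}z^jF_j(z^{3^D})$, so that $\sum_j\|F_j\|_{\cF\ell^p}^p=\|F\|_{\cF\ell^p}^p$. Apply Lemma \ref{riesz} and H\"older's inequality on each fiber of $z\mapsto z^{3^D}$. For every continuous $G\ge0$ we get
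$$
\int_\bT|F(z)|^pw_\nu(z)G(z^{3^D})\,dz\le(1+\eta_\nu)^{3p}\sum_j\int_\bT|F_j(z)|^pG(z)\,dz\ ,
$$
where $dz$ is normalized Haar measure. Iterate this for $\nu=1,\dots,J$, and finish with $\|F\|_{L^p(dz)}\le\|F\|_{\cF\ell^p}$. We obtain \eqref{circle}, with $C=\prod_\nu(1+\eta_\nu)^3$, for the measures $\prod_{\nu\le J}w_\nu(z^{3^{D_{\nu-1}}})\,dz$. These converge weakly to $\mu_0$, and the claim follows.

\emph{A divergent series.} Fix $\nu$ again, and write $a^+=a$, $a^-=\overline a$. Define a linear map $P\mapsto P^\sharp$, from polynomials to trigonometric polynomials, by
$$
\big(t_{j_1}^\pm\cdots t_{j_l}^\pm\big)^\sharp=K^{-l/p}\sum z_{k_1}^\pm\cdots z_{k_l}^\pm\ .
$$
The signs are the same on both sides, and the sum is over distinct $k_1\in B_{\nu,j_1},\dots,k_l\in B_{\nu,j_l}$.

The frequencies $\sum\zeta_k3^k$, $\zeta_k\in\{-1,0,1\}$, are all distinct. So the images of different monomials have disjoint spectra. The image of $t^\alpha\overline t^{\alpha'}$, with $l=|\alpha|+|\alpha'|$, has at most $K^l/(\alpha!\,\alpha'!)$ nonzero coefficients, each equal to $K^{-l/p}\alpha!\,\alpha'!$. Hence
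\begin{equation}\label{sharp}
\|P^\sharp\|_{\cF\ell^p}\le\|P\|_*\ .
\end{equation}

Under $\rho$, the $z_k$ are uncorrelated and have means $b_k$. Thus $\psi_j=t_j^\sharp$ has mean $t_j$ and variance at most $K^{1-2/p}$. Apply inclusion--exclusion to the coincidences among $k_1,\dots,k_l$. It shows that $P^\sharp-P(\psi_1,\dots,\psi_{N_\nu})$ is a linear combination, with coefficients independent of $K$, of products of two kinds of factors:
\begin{itemize}
\item the functions $\psi_j^\pm$;
\item sums $K^{-a/p}\sum_{k\in B_{\nu,j}}z_k^{a'}$ with $a\ge2$, $a'\in\bZ$, which are bounded by $K^{1-2/p}$.
\end{itemize}
Every product has at least one factor of the second kind. Since $p<2$, it follows that for fixed $P$ the difference $P^\sharp-P(t)$ tends to $0$ in $\rho$-measure as $K\to\infty$. The convergence is uniform on the probability space, and uniform with respect to the positions of the blocks and to the other $b_k$.

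Write $Q_\nu=\sum_jQ_{\nu,j}$, where $Q_{\nu,j}$ collects the monomials whose last variable is $t_j$. By Lemma \ref{model}(b), we can take $K_\nu$ so large that
\begin{equation}\label{large}
\mu_0\Big\{\max_j\Big|\sum_{j'\le j}Q_{\nu,j'}^\sharp\Big|<2^\nu-1\Big\}\le2^{-\nu}\ .
\end{equation}
The $K_\nu$ are now fixed. List the $Q_{\nu,j}^\sharp$ in lexicographic order as $F_1,F_2,\dots$. They have disjoint spectra, and $\sum_l\|F_l\|_{\cF\ell^p}^p\le\sum_\nu\eta_\nu^p<\infty$ by \eqref{sharp}. By \eqref{large} and the Borel--Cantelli lemma,
\begin{equation}\label{unb}
\sup_l|F_1+\dots+F_l|=\infty\qquad\mu_0\text{-a.e.}
\end{equation}

It remains to place the blocks. If the $l$-th block is $[k_l,k_l')$, the frequencies of $F_l$ have modulus between $\frac123^{k_l}$ and $3^{k_l'}$. The $\ell^1$-norm $a_l$ of the coefficients of $F_l$ does not depend on the positions. So we can choose $k_1,\eps_1,k_2,\eps_2,\dots$ successively, with $1\ge\eps_l\downarrow0$, in such a way that
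\begin{equation}\label{gaps}
\eps_l\,3^{k_l'}(a_1+\dots+a_l)\le1\ ,\qquad3^{-k_{l+1}}a_{l+1}\le2^{-l}\eps_l\ .
\end{equation}

\emph{Passage to $\bR^n$.} Identify $\bT$ with $[0,2\pi)$. Let $\mu$ be the product of $\mu_0$ with normalized Lebesgue measure on $[0,2\pi)^{n-1}$. By \eqref{circle} and tensorization, $\|\sum_{k\in\bZ^n}c_ke^{-ik\cdot x}\|_{L^p(\mu)}\le C\|c\|_p$ for every summable $c$. For $g\in\cS(\bR^n)$ we have
$$
\widehat g(x)=\int_{[0,1)^n}e^{-iu\cdot x}\sum_{k\in\bZ^n}g(u+k)e^{-ik\cdot x}\,du\ .
$$
The inequalities of Minkowski and H\"older now give \eqref{restr} with $q=p$.

Take $\Theta\in C_c^\infty(\bR^n)$ equal to $1$ on $[0,2\pi]^n$, and define $f$ by
$$
\widehat f(x)=\sum_l\Theta(x)F_l(e^{ix_1})\ .
$$
Then $f$ is a combination of integer translates of a Schwartz function, with coefficients in $\ell^p$. So $f\in L^p$, and the series for $\widehat f$ converges in $L^{p'}$.

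Let $\chi\in\cS$ with $\int\chi=1$, and put $\Theta_k(x)=\Theta(x)e^{ikx_1}$ for $k\in\bZ\setminus\{0\}$. For $0<\eps\le1$, the mean value theorem and an integration by parts give, respectively,
$$
\|\Theta_k*\chi_\eps-\Theta_k\|_\infty\le C_\chi\,\eps|k|\ ,\qquad\|\Theta_k*\chi_\eps\|_\infty\le\frac{C_\chi}{\eps|k|}\ .
$$
Take $\eps=\eps_l$. We use the first bound for the frequencies of $F_1,\dots,F_l$ and the second for all the others. By \eqref{gaps},
$$
\big|\widehat f*\chi_{\eps_l}(x)-(F_1+\dots+F_l)(e^{ix_1})\big|\le C'_\chi\ ,\qquad x\in[0,2\pi]^n\ ,\quad l\ge1\ .
$$
By \eqref{unb}, the sequence $\widehat f*\chi_{\eps_l}(x)$ is unbounded for all $x$ outside a $\mu$-null set which does not depend on $\chi$.\qed

\begin{thebibliography}{OSTTW}

\bibitem[B]{B} G. F. Bachelis, \emph{On the upper and lower majorant properties in $L^p(G)$}, Quart. J. Math. Oxford (2) 24 (1973), 119--128.

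\bibitem[BE]{BE} B. von Bahr and C.-G. Esseen, \emph{Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$}, Ann. Math. Statist. 36 (1965), 299--303.

\bibitem[BK]{BK} A. Bulj and V. Kova\v c, \emph{Multi-parameter maximal Fourier restriction}, J. Fourier Anal. Appl. 30 (2024), no. 3; arXiv:2208.08111.

\bibitem[CK]{CK} M. Christ and A. Kiselev, \emph{Maximal functions associated to filtrations}, J. Funct. Anal. 179 (2001), 409--425.

\bibitem[D]{D} S. W. Drury, \emph{Restrictions of Fourier transforms to curves}, Ann. Inst. Fourier 35 (1985), 117--123.

\bibitem[Fo]{Fo} J. J. F. Fournier, \emph{Majorants and $L^p$ norms}, Israel J. Math. 18 (1974), 157--166.

\bibitem[Fr]{Fr} M. Fraccaroli, \emph{Uniform Fourier restriction for convex curves}, arXiv:2111.06874.

\bibitem[GR]{GR} J. Garc\'\i a-Cuerva and J. L. Rubio de Francia, \emph{Weighted norm inequalities and related topics}, North-Holland, 1985.

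\bibitem[J]{J} M. Jesurum, \emph{Maximal operators and Fourier restriction on the moment curve}, arXiv:2102.09025.

\bibitem[KS]{KS} B. S. Kashin and A. A. Saakyan, \emph{Orthogonal series}, Amer. Math. Soc., 1989.

\bibitem[K]{K} V. Kova\v c, \emph{Fourier restriction implies maximal and variational Fourier restriction}, J. Funct. Anal. 277 (2019), 3355--3372.

\bibitem[MRW]{MRW} D. M\"uller, F. Ricci and J. Wright, \emph{A maximal restriction theorem and Lebesgue points of functions in $\cF(L^p)$}, Rev. Mat. Iberoam. 35 (2019), 693--702.

\bibitem[NR]{NR} N. Nikolov and R. Rafailov, \emph{On the sum of powered distances to certain sets of points on the circle}, Pacific J. Math. 253 (2011), 157--168.

\bibitem[OSTTW]{OSTTW} R. Oberlin, A. Seeger, T. Tao, C. Thiele and J. Wright, \emph{A variation norm Carleson theorem}, J. Eur. Math. Soc. 14 (2012), 421--464.

\bibitem[O]{O} OpenAI, \emph{Elliptic capacity propagation and Fourier restriction to the sphere}, preprint (2026), github.com/openai/math.

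\bibitem[R1]{R1} J. P. G. Ramos, \emph{Maximal restriction estimates and the maximal function of the Fourier transform}, arXiv:1810.06971.

\bibitem[R2]{R2} J. P. G. Ramos, \emph{Low-dimensional maximal restriction principles for the Fourier transform}, arXiv:1904.10858.

\bibitem[Sj]{Sj} P. Sj\"olin, \emph{Fourier multipliers and estimates of the Fourier transform of measures carried by smooth curves in $\bR^2$}, Studia Math. 51 (1974), 169--182.

\bibitem[T]{T} P. A. Tomas, \emph{A restriction theorem for the Fourier transform}, Bull. Amer. Math. Soc. 81 (1975), 477--478.

\bibitem[V]{V} M. Vitturi, \emph{A note on maximal Fourier restriction for spheres in all dimensions}, arXiv:1703.09495.

\end{thebibliography}

\end{document}
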